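\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\def\eps{\varepsilon}
\def\E{{\sf E}}
\def\PP{\mathcal{P}}
\def\tind{t^{\sf b}_{\rm ind}}

\title{Random cuts and the dimension of thin graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy proved that a pure bigraphon with an excluded induced
sub-bigraph is $0$-$1$ valued, and that its two metric spaces are compact and
finite dimensional. We give a short proof from first principles, with the
optimal bound on the dimension. It uses neither the Sauer--Shelah Lemma nor
$\eps$-nets nor a reduction to a sample. We cut a single extremal set in two
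at random, and compare it with its parts.
\end{abstract}

\section{Introduction}

A convergent sequence of dense graphs has a limit, called a {\it graphon},
which is a symmetric measurable function $W:~J\times J\to[0,1]$ on a
probability space \cite{LS06}. The $L_1$ distance between the rows $W(x,.)$
gives $J$ a geometry. The main theorem of Lov\'asz and Szegedy \cite{LS10}
says that {\it once a single bipartite pattern is forbidden, $W$ is $0$-$1$
valued and $J$ is a compact space of finite dimension.} Our aim is a simpler
proof of this theorem.

The proof in \cite{LS10} obtains compactness through the weak topology. It
bounds the dimension by combining the $\eps$-net theorem \cite{KPW}, an
estimate for the VC-dimension of symmetric differences, and two applications
of the Sauer--Shelah Lemma \cite{Sau,She}. The shortest alternative we know
is to prove Dudley's packing bound \cite{Dud} instead. Given $N$ rows at
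mutual distance at least $\eps$, one samples $m\approx 2\eps^{-1}\ln N$
columns, and shows by a union bound that the rows stay distinct on the sample.
One then proves the Sauer--Shelah Lemma, which gives
$N\le\sum_{i\le d}\binom mi$ for VC-dimension $d$, and finally solves this
implicit inequality for $N$. Haussler's packing lemma \cite{Hau} saves a
logarithmic factor, but needs further ideas even in the simplified proof of
Chazelle \cite{Cha}.

In Section \ref{THIN} we replace all these steps by one extremal choice. The
{\it depth} of a set $X$ of rows is the number of successive random columns
that can cut it before one of the pieces becomes empty. Let $\Phi(X)$ be an
exponential moment of the depth. When a random column cuts $X$ in two, the
total value of $\Phi$ can hardly increase on average. If the rows are far
apart, the total value of $|X|^{1-\delta}$ increases by a definite factor. So
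the ratio of these two quantities is smallest on a single row, and this is the
packing bound. Only $d+1$ random columns play a role, however large $N$ and
$1/\eps$ are. In Section \ref{REGPART} we record the consequence for
regularity partitions.

Several ingredients have earlier sources. A set shattered by both halves of a
family can be extended by one point; this observation underlies Pajor's proof
of the Sauer--Shelah Lemma \cite{Paj}. The probability that a given number of
random points is shattered was used in learning theory by Hanneke \cite{Han},
and as a potential function by Goel, Hanneke, Moran and Shetty \cite{GHMS}.
Inequality \eqref{EQ:SPLIT} below is a generating function form of the
splitting estimate behind the latter work. Mendelson and Vershynin \cite{MV},
and then Rudelson and Vershynin \cite{RV}, compared a count of shattered
configurations with a fractional power of the size of a family. They count on
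a finite set of coordinates, which is reduced by random sampling. The
continuity argument that opens Section \ref{PROOF}, with its application to
$0$-$1$ values, comes from \cite{LS10}, and we prove it again in full. What
appears to be new is the proof of Lemma \ref{LEM:PACK}. The bounds themselves
also follow from \cite{Dud} or \cite{Hau}.

\section{Preliminaries}\label{PRELIM}

We use the terminology of \cite{LS10}. A {\it bigraph} $F=(U_1,U_2,E)$
consists of finite sets $U_1,U_2$ and a set of edges
$E\subseteq U_1\times U_2$. A {\it bigraphon} $(J_1,J_2,W)$ consists of
probability spaces $J_1,J_2$ and a measurable function
$W:~J_1\times J_2\to[0,1]$. Integrals and random points always refer to these
probability measures. For $i\in U_1$ and $j\in U_2$, put $W_{ij}=W$ if
$ij\in E$, and $W_{ij}=1-W$ otherwise. The induced density of $F$ in $W$ is
\[
\tind(F,W)=\int\limits_{J_1^{U_1}}\int\limits_{J_2^{U_2}}
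\prod_{i\in U_1,\,j\in U_2}W_{ij}(x_i,y_j)\,dy\,dx,
\]
and $W$ is {\it thin} if this number vanishes for some $F$.

The {\it neighborhood distances} on $J_1$ and $J_2$ are
\[
r_1(x,x')=\|W(x,.)-W(x',.)\|_1,\qquad r_2(y,y')=\|W(.,y)-W(.,y')\|_1 .
\]
The bigraphon is {\it pure} if these are defined for all pairs, they make
$J_1$ and $J_2$ complete separable metric spaces, and all nonempty open sets
have positive measure. A graphon is the symmetric case, with $J_1=J_2$.

A subset of a metric space is {\it $\eps$-separated} if its distinct points
are at distance at least $\eps$. Writing $N(\eps)$ for the supremum of the
sizes of finite $\eps$-separated sets, the {\it packing dimension} of the
space is $\limsup_{\eps\to0}\log N(\eps)/\log(1/\eps)$.

\section{Thin graphons}\label{THIN}

\subsection{The main theorem}

The following is Theorem 4.1 of \cite{LS10}, with explicit dimensions.

\begin{theorem}\label{THM:MAIN}
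Let $(J_1,J_2,W)$ be a pure bigraphon, and let $F=(U_1,U_2,E)$ be a bigraph
with $\tind(F,W)=0$. Then

\smallskip

{\rm(a)} outside a null set, $W$ takes only the values $0$ and $1$;

\smallskip

{\rm(b)} the spaces $(J_1,r_1)$ and $(J_2,r_2)$ are compact;

\smallskip

{\rm(c)} their packing dimensions are at most $|U_2|-1$ and $|U_1|-1$,
respectively.
\end{theorem}

\begin{remark}
Part (c) contains the bound $10|F|$ of \cite[Remark 4.2]{LS10}. An example
from that paper shows that (c) cannot be improved in general.
\end{remark}

\begin{example}
Take $J_1=[0,1]^d$ and $J_2=[0,1]\times\{1,\dots,d\}$ with the uniform
measures, and let $W(x,(s,i))$ be $1$ if $s\le x_i$ and $0$ otherwise. This
bigraphon becomes pure when we identify the twin points with $s=0$, and those
with $s=1$. Among any $d+1$ points of $J_2$, two have nested neighborhoods, so
the matching with $d+1$ edges has induced density $0$. Since
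$r_1(x,x')=\frac1d\sum_i|x_i-x_i'|$, the space $J_1$ has packing dimension
$d$.
\end{example}

\subsection{Random cuts}\label{CUTS}

A set {\it separates} two points if it contains exactly one of them. Sets
$S_1,\dots,S_m$ are {\it qualitatively independent on $X$} if they cut $X$
into $2^m$ nonempty pieces, that is, if every membership pattern occurs at
some point of $X$. For $m=0$ this just says that $X\ne\emptyset$.

\begin{lemma}\label{LEM:PACK}
Let $0<\eps\le1$ and $0<\delta<1$, and let $d\ge0$ be an integer. Let $S$ be a
random subset of a nonempty finite set $Z$, which separates any two distinct
points with probability at least $\eps$. Suppose that, almost surely, $d+1$
independent copies of $S$ are not qualitatively independent on $Z$. Then
\[
|Z|^{1-\delta}\le\Bigl(\frac3{\delta\eps}\Bigr)^d .
\]
\end{lemma}

\begin{proof}
Put $\lambda=3/(\delta\eps)$, and let $S_0,S_1,S_2,\dots$ be independent
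copies of $S$. The {\it depth} $D(X)$ of a set $X\subseteq Z$ is the largest
$m$ such that $S_1,\dots,S_m$ are qualitatively independent on $X$, with
$D(\emptyset)=-\infty$. Define
\[
\Phi(X)=\E\,\lambda^{D(X)} .
\]
Thus $\Phi$ is $0$ on the empty set, $1$ on singletons, and
$\Phi(Z)\le\lambda^d$.

Cut a nonempty set $X$ into $X'=X\cap S_0$ and $X''=X\setminus S_0$, and let
$D^*(X)$ be its depth with respect to the sequence $S_0,S_1,\dots$. Then
\[
\max\{D(X'),D(X'')\}\le D(X),\qquad \min\{D(X'),D(X'')\}\le D^*(X)-1 .
\]
The first inequality holds because $X',X''\subseteq X$. For the second, if
$S_1,\dots,S_m$ cut both $X'$ and $X''$ into $2^m$ nonempty pieces, then
$S_0,\dots,S_m$ cut $X$ into $2^{m+1}$ nonempty pieces. Hence
\[
\lambda^{D(X')}+\lambda^{D(X'')}\le\lambda^{D(X)}+\lambda^{D^*(X)-1}.
\]
Since $S_0$ is independent of $S_1,S_2,\dots$, and $D^*(X)$ has the same
distribution as $D(X)$, taking expectations gives
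\begin{equation}\label{EQ:SPLIT}
\E\bigl(\Phi(X')+\Phi(X'')\bigr)\le\Bigl(1+\frac1\lambda\Bigr)\Phi(X).
\end{equation}

Now choose a nonempty $X\subseteq Z$ that minimizes $\Phi(X)/|X|^{1-\delta}$,
and put $p=|X'|/|X|$ and $q=|X''|/|X|$. By minimality,
$\Phi(X')\ge p^{1-\delta}\Phi(X)$ and $\Phi(X'')\ge q^{1-\delta}\Phi(X)$.
Bernoulli's inequality $(1-q)^{-\delta}\ge1+\delta q$ gives
$p^{1-\delta}\ge p+\delta pq$ (which is trivial if $p=0$), and likewise
$q^{1-\delta}\ge q+\delta pq$. So \eqref{EQ:SPLIT} yields
\[
1+\frac1\lambda\ \ge\ \E\bigl(p^{1-\delta}+q^{1-\delta}\bigr)
\ \ge\ 1+\delta\,\E(2pq)\ \ge\ 1+\delta\eps\Bigl(1-\frac1{|X|}\Bigr),
\]
where the last step uses that $2pq$ is the proportion of the $|X|^2$ ordered
pairs in $X$ that $S_0$ separates. As $1/\lambda=\delta\eps/3$, this forces
$|X|=1$. The minimum ratio is therefore $1$, and
$|Z|^{1-\delta}\le\Phi(Z)\le\lambda^d$.
\end{proof}

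\subsection{Random cuts and graphons}\label{PROOF}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Let $U_1=\{1,\dots,k\}$ and $U_2=\{1,\dots,l\}$. Here $k,l\ge1$, since an
empty product equals $1$. By symmetry it is enough to treat $J_1$. Consider
the function
\begin{equation}\label{EQ:T}
t(x_1,\dots,x_k)=\int\limits_{J_2^l}\prod_{i,j}W_{ij}(x_i,y_j)\,dy\ \ge0,
\end{equation}
whose integral over $J_1^k$ is $\tind(F,W)=0$. Changing one factor at a time
shows that $|t(x)-t(x')|\le l\sum_i r_1(x_i,x_i')$. If $t$ were positive at
some point, it would therefore be positive on a product of open balls, which
has positive measure. So $t$ vanishes at {\it every} point of $J_1^k$.

\smallskip

(a) Fix $x\in J_1$, and let $A=\{y\in J_2:~0<W(x,y)<1\}$. The integrand of
$t(x,\dots,x)$ is positive on $A^l$, so $A$ is a null set. Thus every row of
$W$ is $0$-$1$ valued almost everywhere, and (a) follows by Fubini's Theorem.

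\smallskip

(b) and (c) Let $0<\eps\le1$, and let $Z\subseteq J_1$ be a nonempty finite
$\eps$-separated set. A random point $y\in J_2$ defines the random set
\[
S(y)=\{x\in Z:~W(x,y)=1\}.
\]
As the rows are $0$-$1$ valued almost everywhere, $S(y)$ separates distinct
points $x,x'\in Z$ with probability $r_1(x,x')\ge\eps$.

If $S(y_1),\dots,S(y_l)$ are qualitatively independent on $Z$, then we can
pick $x_1,\dots,x_k\in Z$, not necessarily distinct, so that $x_i\in S(y_j)$
exactly when $ij\in E$. For this choice the integrand in \eqref{EQ:T} is
positive at $(y_1,\dots,y_l)$. Since $t=0$ and $Z^k$ is finite, such tuples
$(y_1,\dots,y_l)$ form a null set. So Lemma \ref{LEM:PACK} applies with
$d=l-1$, and gives
\begin{equation}\label{EQ:N}
N(\eps)\le\Bigl(\frac3{\delta\eps}\Bigr)^{(l-1)/(1-\delta)}
\qquad(0<\delta<1).
\end{equation}
In particular $J_1$ is totally bounded. It is also complete, and hence
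compact. Its packing dimension is at most $(l-1)/(1-\delta)$ for every
$\delta$, and hence at most $l-1$.
\end{proof}

\begin{remark}\label{REM:LOG}
Put $L=\ln(3/\eps)$ and $\delta=1/(L+1)$. Then $\lambda=3/(\delta\eps)$
satisfies $\lambda=(L+1)e^L\le e^{2L}$, so
$\lambda^{1/(1-\delta)}=\lambda^{1+1/L}\le e^2\lambda$. Thus \eqref{EQ:N}
gives
\[
N(\eps)\le\Bigl(\frac{23}\eps\ln\frac9\eps\Bigr)^{l-1}\qquad(0<\eps\le1).
\]
This has the same order as the bound from Dudley's argument. The logarithm,
which \cite{Hau} removes, has no effect on the dimension.
\end{remark}

\section{Regularity partitions}\label{REGPART}

Let $(J,W)$ be a graphon, and let $\PP$ be a finite partition of $J$ into sets
of positive measure. Averaging $W$ over each product of two classes gives a
stepfunction $W_\PP$. The partition is {\it ultra-strong with error $\eps$} if
$\|W-W_\PP\|_1\le\eps$. For thin graphons, such partitions with
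$O(\eps^{-10|F|^2})$ classes are given in \cite{LS10}; a related result for
finite bipartite graphs is due to Alon, Fischer and Newman \cite{AFN}. Fox,
Pach and Suk \cite{FPS} observed that a packing bound leads directly to such
partitions, and their idea takes the following form here.

\begin{corollary}
Let $(J,W)$ be a pure graphon with $\tind(F,W)=0$, where $F=(U_1,U_2,E)$, and
let $d=\min\{|U_1|,|U_2|\}-1$. For every $0<\eps\le1$, it has an ultra-strong
partition with error $\eps$ into at most
$\bigl(\frac{92}\eps\ln\frac{36}\eps\bigr)^d$ classes.
\end{corollary}

\begin{proof}
Write $r=r_1=r_2$. Take a maximal $(\eps/4)$-separated set $Z\subseteq J$. By
Remark \ref{REM:LOG} and symmetry, its size obeys the stated bound. Form $\PP$
by assigning each point of $J$ to a nearest point of $Z$, breaking ties by a
fixed ordering. Each class has diameter at most $\eps/2$, and has positive
measure because it contains an open ball.

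Let $x,y$ be independent random points of $J$, and resample them independently
within their classes to get $x',y'$. Then $y$ is independent of $(x,x')$, and
$x'$ is a random point of $J$ independent of $(y,y')$. Therefore
\begin{align*}
\|W-W_\PP\|_1&\le\E|W(x,y)-W(x',y')|\\
&\le\E|W(x,y)-W(x',y)|+\E|W(x',y)-W(x',y')|\\
&=\E\,r(x,x')+\E\,r(y,y')\le\eps.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFN} N.~Alon, E.~Fischer and I.~Newman: Efficient testing of
bipartite graphs for forbidden induced subgraphs, {\it SIAM J. Comput.}
{\bf 37} (2007), 959--976.

\bibitem{Cha} B.~Chazelle: A note on Haussler's packing lemma, manuscript
(1992).

\bibitem{Dud} R.M.~Dudley: Central limit theorems for empirical measures,
{\it Ann. Probab.} {\bf 6} (1978), 899--929.

\bibitem{FPS} J.~Fox, J.~Pach and A.~Suk: Erd\H{o}s--Hajnal conjecture for
graphs with bounded VC-dimension, {\it Discrete Comput. Geom.} {\bf 61}
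(2019), 809--829.

\bibitem{GHMS} S.~Goel, S.~Hanneke, S.~Moran and A.~Shetty: Adversarial
resilience in sequential prediction via abstention, arXiv:2306.13119 (2023).

\bibitem{Han} S.~Hanneke: Activized learning: transforming passive to active
with improved label complexity, {\it J. Mach. Learn. Res.} {\bf 13} (2012),
1469--1587.

\bibitem{Hau} D.~Haussler: Sphere packing numbers for subsets of the Boolean
$n$-cube with bounded Vapnik--Chervonenkis dimension, {\it J. Combin. Theory
Ser. A} {\bf 69} (1995), 217--232.

\bibitem{KPW} J.~Koml\'os, J.~Pach and G.~Woeginger: Almost tight bounds for
$\eps$-nets, {\it Discrete Comput. Geom.} {\bf 7} (1992), 163--173.

\bibitem{LS06} L.~Lov\'asz and B.~Szegedy: Limits of dense graph sequences,
{\it J. Combin. Theory Ser. B} {\bf 96} (2006), 933--957.

\bibitem{LS10} L.~Lov\'asz and B.~Szegedy: Regularity partitions and the
topology of graphons, in: {\it An Irregular Mind}, Bolyai Soc. Math. Stud.
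{\bf 21} (2010), 415--446. Numbering as in arXiv:1002.4377.

\bibitem{MV} S.~Mendelson and R.~Vershynin: Entropy and the combinatorial
dimension, {\it Invent. Math.} {\bf 152} (2003), 37--55.

\bibitem{Paj} A.~Pajor: {\it Sous-espaces $\ell_1^n$ des espaces de Banach},
Hermann, Paris (1985).

\bibitem{RV} M.~Rudelson and R.~Vershynin: Combinatorics of random processes
and sections of convex bodies, {\it Ann. of Math.} {\bf 164} (2006), 603--648.

\bibitem{Sau} N.~Sauer: On the density of families of sets, {\it J. Combin.
Theory Ser. A} {\bf 13} (1972), 145--147.

\bibitem{She} S.~Shelah: A combinatorial problem; stability and order for
models and theories in infinitary languages, {\it Pacific J. Math.} {\bf 41}
(1972), 247--261.

\end{thebibliography}

\end{document}
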